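\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{microtype}

\numberwithin{equation}{section}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\udens}{udens}
\DeclareMathOperator{\freq}{freq}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\NN}{\mathbb N}
\newcommand{\KK}{\mathbb K}
\newcommand{\XX}{\mathbb X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ess}{\partial_{\mathrm{ess}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

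\begin{document}

\title[Regular model sets and their correlations]{Regular model sets are not characterised\\ by finitely many correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in any cut-and-project scheme with Euclidean internal space, some regular model set has the same diffraction as a strictly ergodic model set that is not regular. The latter set does not become regular by changing the scheme or by a modification of density zero. Adding an infinite-dimensional torus to internal space, we construct regular model sets for which the same holds with correlations up to any prescribed order. For every order, these sets also share their correlations with a repetitive model set of positive entropy, and with continuum many regular model sets whose hulls are pairwise not topologically conjugate.
\end{abstract}

\maketitle

\section{Motivation}

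Let $H$ be a locally compact abelian group and let $\cL\subseteq\RR^d\times H$ be a lattice. The triple $(\RR^d,H,\cL)$ is a \emph{cut-and-project scheme} if the projection of $\cL$ to $\RR^d$ is one-to-one and its projection to the \emph{internal space} $H$ has dense image. We then have $\cL=\{(x,x^\star):x\in L\}$ for a subgroup $L\subseteq \RR^d$ and a homomorphism $\star:L\to H$. By a \emph{window} we mean a relatively compact Borel set $W\subseteq H$, and we write $\Lambda_W=\{x\in L:x^\star\in W\}$. A window is \emph{regular} if $\partial W$ has Haar measure zero, and \emph{generic} if $\partial W\cap L^\star=\varnothing$. If $W$ has interior points, then $\Lambda_W$ is a \emph{model set}, which is called regular or generic if $W$ is. We refer to \cite{TAO} for background.

\smallskip

Regular model sets are the standard description of perfect quasicrystals, and they have pure point diffraction \cite{Sch00}. It is a basic question which pure point diffractive sets are regular model sets, see e.g.~\cite[Sec.~3]{BMRS}. There are characterisations in terms of the associated dynamical system \cite{BLM} and in terms of almost periodicity \cite{LRS}. Both require knowledge of the point set itself. As experiments give access to diffraction intensities, one may ask whether these already decide the matter. Suppose that a repetitive point set with uniform patch frequencies has the diffraction of a regular model set. Is it a regular model set, at least up to density zero and in some other cut-and-project scheme? We will give a negative answer in Theorem~\ref{thm:euclid}, which applies to every scheme with Euclidean internal space.

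Point sets with the same diffraction are called \emph{homometric}. A pair of homometric regular model sets with non-congruent windows in $\RR^2$ appears in \cite{BG07}. The dynamical systems of homometric regular model sets are measure-theoretically isomorphic, and Grimm and Baake ask how they are related as topological dynamical systems \cite[Sec.~4]{GB08}. They also show that entropy can vary within a homometry class if the diffraction is continuous. We will see that the homometry class of a single regular model set may contain continuum many topological conjugacy classes, as well as repetitive sets of positive entropy.

\smallskip

Diffraction is equivalent to the two-point correlation, so one may hope to do better with correlations of higher order. Mermin \cite{Mer} suggested that orders two and three should determine all others. Deng and Moody \cite{DM09} proved this for regular model sets with Euclidean internal space. Building on periodic examples from \cite{GM}, they also showed that order three may be insufficient if internal space has a finite cyclic factor. Lenz and Moody \cite{LM09} showed that, for a pure point diffractive ergodic point process, order $2n+1$ suffices if every eigenvalue is a sum of $n$ Bragg peak positions. The question whether finitely many correlations suffice is raised for ergodic point processes in \cite[Sec.~12]{DM08}. For regular model sets it appears to have remained open. In Theorem~\ref{thm:higher} we construct regular model sets that are not determined by any finite number of correlations. In fact, no finite number of their correlations certifies that the set is regular, or that it has entropy zero.

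\smallskip

Model sets that are not regular have been studied in \cite{BJL,JLO,FGJO}. They may have positive entropy \cite{JLO}, and they may be strictly ergodic \cite{FGJO}. Our task is to construct such sets with exactly the correlations of a regular one. To illustrate the mechanism in the Euclidean case, take $C=\{0,1,3\}$. Then $C-C=\{-3,\ldots,3\}$, whereas $C+C$ has only six elements. With digits from $C$ in base seven, one thus obtains a Cantor set whose difference set is an interval and whose sumset is a null set. This example is classical, compare \cite{HRY}. On the other hand, reflecting one factor of a convolution does not change the modulus of its Fourier transform, which is the usual source of homometry \cite{RoSe}. We will build windows from infinitely many convolution factors, such that reflections turn sums into differences in the window boundary.

\section{Setting and main results}

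Internal spaces are second countable unless stated otherwise, so that $L$ is countable. We write $|\cdot|$ for Lebesgue measure and $B_r\subseteq\RR^d$ for the open ball of radius $r$ about the origin. For a uniformly discrete set $\Gamma\subseteq\RR^d$ we use the upper densities
\[
\overline{\dens}(\Gamma)=\limsup_{r\to\infty}\frac{\#(\Gamma\cap B_r)}{|B_r|}\ ,\qquad
\overline{\udens}(\Gamma)=\limsup_{r\to\infty}\sup_{y\in\RR^d}\frac{\#(\Gamma\cap(y+B_r))}{|B_r|}\ .
\]
Let $\Lambda$ be a model set and let $F\subseteq \RR^d$ be finite with $0\in F$. The \emph{frequency} of $F$ is
\[
\freq_\Lambda(F)=\lim_{r\to\infty}\frac{\#\{x\in B_r: x+F\subseteq\Lambda\}}{|B_r|}\ ,
\]
if this limit exists. The frequencies with $\#F\le k$ are the coefficients of the correlation measures up to order $k$, see \cite[Sec.~3]{DM09}. We say that $\Lambda$ has \emph{uniform frequencies} if, for every $F$, the same limit is obtained along $y+B_r$, uniformly in $y$.

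The \emph{hull} $\XX(\Lambda)$ is the closure of the translation orbit of $\Lambda$ in the local topology. Generic model sets are repetitive, and hence have minimal hulls. Uniform frequencies are equivalent to unique ergodicity of the hull \cite{LMS}, and they are then shared by all of its elements. We say that $\Lambda$ has \emph{positive entropy} if $\limsup_r |B_r|^{-1}\log p(r)>0$, where $p(r)$ counts the sets $\Lambda\cap(y+B_r)$ up to translation. This is equivalent to positive topological entropy of the hull \cite{BLR}.

\begin{defi}
Two model sets are \emph{$k$-homometric} if their frequencies exist and agree for all $F$ with $\#F\le k$. A model set $\Gamma$ is \emph{essentially irregular} if $\overline{\dens}(\Gamma\sd\Lambda)>0$ for every translate $\Lambda$ of a regular model set, from any cut-and-project scheme over $\RR^d$ with arbitrary internal space.
\end{defi}

In particular, $2$-homometric model sets have the same diffraction measure. Our first result concerns Euclidean schemes such as the Fibonacci scheme. It is proved at the end of Section~\ref{sec:line}.

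\begin{theorem}\label{thm:euclid}
Let $(\RR^d,\RR^e,\cL)$ be any cut-and-project scheme with $e\ge1$. In this scheme there is a generic regular model set $\Lambda$ that is $2$-homometric to
\begin{itemize}
\item[(a)] continuum many generic regular model sets, no two of which have topologically conjugate hulls,
\item[(b)] a generic model set that has uniform frequencies and is essentially irregular.
\end{itemize}
\end{theorem}

\begin{remark}
The set in (b) has a strictly ergodic hull, and every element of this hull has the pure point diffraction of $\Lambda$. By \cite{DM09}, the order two in (a) cannot be raised to three. A generic window $W$ can be replaced by $\overline{W^\circ}$ without changing $\Lambda_W$. Thus all our examples also have compact and topologically regular windows.
\end{remark}

Our main result treats correlations of all finite orders simultaneously. It is proved at the end of Section~\ref{sec:higher}.

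\begin{theorem}\label{thm:higher}
Let $\Lambda_0$ be a generic regular model set in $(\RR^d,H,\cL)$, and let $\eps>0$. Then there is a generic regular model set $\Lambda\subseteq\Lambda_0$, in a cut-and-project scheme with internal space $H\times\TT^\NN$, such that $\overline{\dens}(\Lambda_0\setminus\Lambda)\le\eps$ and such that, for every $k\in\NN$, the set $\Lambda$ is $k$-homometric to
\begin{itemize}
\item[(a)] continuum many generic regular model sets, no two of which have topologically conjugate hulls,
\item[(b)] a generic model set that has uniform frequencies and is essentially irregular,
\item[(c)] a generic model set that has positive entropy and is essentially irregular.
\end{itemize}
\end{theorem}

\begin{remark}
Note that $\Lambda$ does not depend on $k$, and that we may take $\Lambda_0=\ZZ^d$. Properties (b) and (c) cannot be realised by the same set, as uniform frequencies and pure point diffraction together imply entropy zero \cite{BLR}. We do not claim an analogue of (c) in the setting of Theorem~\ref{thm:euclid}.
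\end{remark}

\section{Approximable windows}

Fix a scheme $(\RR^d,H,\cL)$, and normalise the Haar measure $m_H$ such that $\cL$ has covolume one. For every regular window $W$ we have the density formula \cite{Sch00,Moo02}
\begin{equation}\label{eq:dens}
\lim_{r\to\infty}\frac{\#(\Lambda_W\cap(y+B_r))}{|B_r|}=m_H(W)\qquad\text{uniformly in }y\in\RR^d\ .
\end{equation}
We will also use two elementary observations. Firstly, let $W$ be generic and $r>0$. Only finitely many $x\in L\cap B_r$ have $x^\star$ in a given compact neighbourhood of $\overline W$, and none of them has $x^\star\in\partial W$. Hence
\begin{equation}\label{eq:rep}
(\Lambda_W-y)\cap B_r=\Lambda_W\cap B_r\qquad\text{for all $y\in L$ with $y^\star$ sufficiently close to $0$}\ .
\end{equation}
Secondly, if $E+y_1,\ldots,E+y_n$ are pairwise disjoint subsets of a uniformly discrete set $\Gamma$, then
\begin{equation}\label{eq:sparse}
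\overline{\udens}(E)\le \tfrac1n\,\overline{\udens}(\Gamma)\ .
\end{equation}
Indeed, translating $E$ by $y_i$ changes its number of points in any ball of radius $r$ by $O(r^{d-1})$.

For a general window, frequencies cannot be read off from Haar measure. We will work with the following class, for which they can.

\begin{defi}
A window $W$ is \emph{approximable} if there are regular windows $W_n$ such that $m_H(W\sd W_n)\to0$ and $\overline{\dens}(\Lambda_W\sd\Lambda_{W_n})\to0$. It is \emph{uniformly approximable} if this holds with $\overline{\udens}$ in place of $\overline{\dens}$.
\end{defi}

\begin{lemma}\label{lem:freq}
Let $W$ and $W'$ be approximable windows.
\begin{itemize}
\item[(a)] For finite $F\subseteq L$ with $0\in F$ we have $\freq_{\Lambda_W}(F)=m_H\bigl(\bigcap_{x\in F}(W-x^\star)\bigr)$, and all other frequencies vanish. If $W$ is uniformly approximable, then $\Lambda_W$ has uniform frequencies.
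\item[(b)] If all frequencies of $\Lambda_W$ and $\Lambda_{W'}$ agree, then $W'$ is a translate of $W$ up to a null set.
\end{itemize}
\end{lemma}

\begin{proof}
``(a)'' Write $W_F=\bigcap_{x\in F}(W-x^\star)$, such that $\{y:y+F\subseteq\Lambda_W\}=\Lambda_{W_F}$. This set differs from $\Lambda_{(W_n)_F}$ only within $\#F$ translates of $\Lambda_W\sd\Lambda_{W_n}$. The window $(W_n)_F$ is regular, and its measure tends to $m_H(W_F)$. Now the claim follows from \eqref{eq:dens}.

\noindent ``(b)'' The functions $(h_1,\ldots,h_n)\mapsto\int 1_W(h)1_W(h+h_1)\cdots1_W(h+h_n)\,\mathrm dm_H(h)$ are continuous. By (a) and denseness of $L^\star$, they agree with those of $W'$ for all $n$. By a theorem of Adler and Konheim \cite{AK}, these functions determine a real integrable function on a locally compact abelian group up to translation.
\end{proof}

The \emph{essential boundary} $\ess W$ consists of those points, all of whose open neighbourhoods meet both $W$ and its complement in positive measure. It is contained in $\partial W$ and is not affected by null sets. It yields an obstruction to regularity that does not depend on the scheme.

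\begin{lemma}\label{lem:irr}
Let $\Lambda_W$ be a model set with approximable window $W$. If $m_H(\ess W)>0$, then $\Lambda_W$ is essentially irregular.
\end{lemma}

\begin{proof}
Assume that $\overline{\dens}(\Lambda_W\sd\Gamma)=0$, where $\Gamma=s+\Lambda'_V$ for a regular window $V$ in some scheme $(\RR^d,H',\cL')$. Consider the compact group $Y=(\RR^d\times H)/\cL$ and the homomorphism $\iota(g)=(g,0)+\cL$, which has dense range. Choose a ball $B=B_r$ so small that the quotient map is one-to-one on a neighbourhood of $\overline B\times(-\overline W)$. For a window $U$, let $D_U\subseteq Y$ be the image of $B\times(-U)$. Then $\iota^{-1}(D_U)=\Lambda_U+B$, and $\partial D_U$ is a null set if $U$ is regular. In the same way we obtain $\iota':\RR^d\to Y'$ and a set $D'\subseteq Y'$ with null boundary such that $(\iota')^{-1}(D')=\Gamma+B$.

Let $Z\subseteq Y\times Y'$ be the closure of the range of $(\iota,\iota')$. Both coordinate projections of $Z$ are surjective, hence open and measure preserving. Denote by $E,E_n,E'\subseteq Z$ the preimages of $D_W,D_{W_n},D'$. The set $E_n\sd E'$ has null boundary, so uniform distribution of $(\iota,\iota')$ in $Z$ gives
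\[
m_Z(E_n\sd E')\le|B|\cdot\overline{\dens}(\Lambda_{W_n}\sd\Gamma)\longrightarrow0\ .
\]
As also $m_Z(E\sd E_n)\le|B|\, m_H(W\sd W_n)\to0$, we have $E=E'$ up to a null set.

Let $O_1,O_0\subseteq Y$ be the images of the interiors of $E'$ and $Z\setminus E'$ under the projection $\pi:Z\to Y$. These sets are open, and their union has full measure. The set $E$ is invariant under $\ker\pi$. Hence it contains, up to a null set, each translate of $(E')^\circ$ by an element of $\ker\pi$. Every compact subset of $\pi^{-1}(O_1)$ is covered by finitely many such translates. By inner regularity, $O_1\setminus D_W$ is a null set. Similarly $O_0\cap D_W$ is a null set. Thus $\ess D_W$ misses $O_0\cup O_1$ and is a null set. But by the choice of $B$ it contains the image of $B\times(-\ess W)$, which has positive measure. This is a contradiction.
\end{proof}

In order to distinguish hulls, we adapt the usual counting argument for sliding block codes.

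\begin{lemma}\label{lem:conj}
Consider continuum many regular model sets in one scheme, such that no two of their windows are translates up to a null set. Then their hulls fall into continuum many topological conjugacy classes.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:freq}, the hulls are pairwise different. It thus suffices to show that only countably many of them are conjugate to a given one, say to that of $\Lambda=\Lambda_W$. Fix a sequence of compact sets in $H$ such that every compact set lies in one of them.

Let $\Phi:\XX(\Lambda)\to\XX(\Lambda')$ be a conjugacy. After composing with a translation, we may assume that $\Gamma=\Phi(\Lambda)$ contains $0$. Then $\Gamma\subseteq\Lambda'-\Lambda'\subseteq\Lambda_K$ for some $K$ from our sequence. For $x\in\Lambda_K$, all sets $\Phi(\Lambda-x)=\Gamma-x$ lie in the uniformly discrete set $\Lambda_{K-K}$, which contains $0$. By uniform continuity of $\Phi$, there is $r\in\NN$ such that $(\Lambda-x)\cap B_r$ decides whether $0\in\Gamma-x$. Hence
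\[
\Gamma=\{x\in\Lambda_K:(\Lambda-x)\cap B_r\in\mathcal P\}
\]
for some collection $\mathcal P$ of subsets of the finite set $\Lambda_{W-K}\cap B_r$. This leaves countably many possibilities for $\Gamma$, and we have $\XX(\Lambda')=\XX(\Gamma)$.
\end{proof}

\section{Homometric windows on the line}\label{sec:line}

The \emph{covariogram} of a window $W\subseteq\RR$ is the function $t\mapsto|W\cap(t+W)|$. Its Fourier transform is $|\widehat{1_W}|^2$. Throughout this section we fix a bounded real sequence $(\tau_i)_{i\in\NN}$ such that the sets
\[
\Theta_n=\{\tau_i-\tau_j: i,j\le n,\ i\ne j\}
\]
consist of irrational numbers. We abbreviate $I(r)=[-r,r]$. Our aim is the following statement.

\begin{prop}\label{prop:line}
There are Borel sets $W^s\subseteq[-3,4]$ of measure one, indexed by $s\in\{+,-\}^\NN$, such that the following hold.
\begin{itemize}
\item[(a)] All $W^s$ have the same covariogram, and no two of them are translates up to a null set.
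\item[(b)] If $s_k=+$ for infinitely many $k$, then $|\partial W^s|=0$.
\item[(c)] The set $X=W^{(-,-,\ldots)}$ satisfies $|\ess X|\ge3$.
\item[(d)] For every $n\in\NN$ there are finite unions of bounded intervals $X_n$ and $N_n$, with $|X\sd X_n|\le 2^{-n}$ and $|N_n|\le2^{-n}$, such that no two points of $(X\sd X_n)\setminus N_n$ differ by an element of $\Theta_n$.
\item[(e)] The set $\partial X$ is nowhere dense.
\end{itemize}
\end{prop}

Property (d) will give uniform frequencies. It is related to the condition of locally disjoint complements, which is used for the same purpose in \cite{FGJO}.

\subsection{A cut-and-paste operation}

Call a set \emph{elementary} if it is a non-empty finite union of intervals $[a,b)$ with rational endpoints.

\begin{lemma}\label{lem:op}
Let $\cW$ be a finite family of elementary sets with the same covariogram. Let $S\subseteq\QQ$ be finite with $0\in S$, and let $\gamma>0$. Then there is a finite set $P\subseteq\QQ$ such that, for every $\eps>0$, one can assign to each $W\in\cW$ and each sign $\sigma$ an elementary set $W^\sigma$ with the following properties.
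\begin{itemize}
\item[(a)] All sets $W^\sigma$ have the same covariogram.
\item[(b)] $W^\sigma$ arises by cutting $W$ into finitely many intervals and translating these by elements of $\sigma S$ to pairwise disjoint positions.
\item[(c)] For every $x\in\RR$ there is $z\in\sigma S$ such that $1_{W^\sigma}(x)=1_W(x-z)$. If $x\notin P+I(\eps)$, we may take $z=0$.
\item[(d)] $W+\sigma S\subseteq W^\sigma+I(\gamma)$.
\item[(e)] If $\min S=0<\max S$, then $W^+$ and $W^-$ are not translates up to a null set.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a rational $h>0$ such that $2h\le\gamma$ and such that $2h\ZZ$ contains $S$ and all endpoints of the sets in $\cW$. With $Z=[-h,h)$, we have $W=P_W+Z$ for finite sets $P_W\subseteq h+2h\ZZ$. Let $P$ be the union of all sets $P_W+S$ and $P_W-S$.

Write $S=\{z_1,\ldots,z_n\}$. Given $\eps$, take a rational $\eta>0$ with $n\eta<\min\{h,\eps\}$. Consider the subintervals $Z_i^+=[(i-1)\eta,i\eta)$ and $Z_i^-=[-i\eta,-(i-1)\eta)$ of $Z$, and define
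\[
D^\sigma=\Bigl(Z\setminus\bigcup_{i}Z_i^\sigma\Bigr)\cup\bigcup_{i}(Z_i^\sigma+\sigma z_i)\ ,\qquad W^\sigma=P_W+D^\sigma\ .
\]
As $D^\sigma$ is a fundamental domain of $2h\ZZ$, the sets $a+D^\sigma$ with $a\in P_W$ are disjoint. This gives (b).

\noindent ``(a)'' Let $\mu_W$ be counting measure on $P_W$. Then $1_W=\mu_W*1_Z$ and $1_{W^\sigma}=\mu_W*1_{D^\sigma}$. As $\widehat{1_Z}$ has isolated zeros, $|\widehat{\mu_W}|$ does not depend on $W$. Moreover $D^-=-D^+$ up to finitely many points, so $|\widehat{1_{D^\sigma}}|$ does not depend on $\sigma$.

\noindent ``(c)'' Write $x=a+w$ with $a\in h+2h\ZZ$ and $w\in Z$. If $w$ lies in no $Z_i^\sigma$, then $1_{W^\sigma}(x)=1_W(x)$. If $w\in Z_i^\sigma$, then $1_{W^\sigma}(x)=1_W(x-\sigma z_i)$. In the latter case, $x\notin P+I(\eps)$ forces $a\notin P$, and then $x$ lies neither in $W$ nor in $W^\sigma$.

\noindent ``(d)'' For $a\in P_W$, the interval $a+\sigma z_i+Z$ has length at most $\gamma$ and contains the subset $a+\sigma z_i+Z_i^\sigma$ of $W^\sigma$.

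\noindent ``(e)'' Otherwise $D^+$ and $D^-$ would be translates up to a null set, since $\widehat{\mu_W}$ has isolated zeros. But the leftmost component of $D^+$ has length at least $h$, while that of $D^-$ has length $\eta<h$.
\end{proof}

\subsection{The construction}

We inductively define elementary sets $W^s_k$, which depend on $s_1,\ldots,s_k$ only, together with numbers $0<\beta_k\le\delta_k$ and relatively open sets $A_k\subseteq I(2\delta_k)$ containing $0$. We start with $W_0^s=[0,1)$, $\beta_0=\delta_0=1$ and $A_0=I(2)$. Stage $k\ge1$ consists of the following choices, in this order.

\begin{itemize}
\item[(1)] Choose a rational $0<\gamma_k\le\beta_{k-1}/20$ such that $|\partial W^s_{k-1}+I(12\gamma_k)|\le2^{-k}$ for all $s$. Choose a finite set $S_k\subseteq A_{k-1}\cap\QQ$ with $0\in S_k$ and $A_{k-1}\subseteq S_k+I(\gamma_k)$. Let $P_k$ be the set that Lemma~\ref{lem:op} provides for the family of all $W^s_{k-1}$ and the data $(S_k,\gamma_k)$.

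\item[(2)] Choose $\ell\in\NN$ so large that $\delta_k=7^{1-\ell}\gamma_k$ satisfies $8\delta_k6^\ell\,\#P_k\le2^{-k}$. Define
\[
C_k=\Bigl\{\delta_k\sum_{i=0}^{\ell-1}a_i7^i:a_i\in\{0,1,3\}\Bigr\}\ ,\qquad F_k^\pm=P_k+C_k\pm C_k\ .
\]
Then $C_k\subseteq[0,7\gamma_k/2]$, and we have
\begin{equation}\label{eq:sumdiff}
\#(C_k+C_k)\le6^\ell\ ,\qquad C_k-C_k+I(\delta_k/2)=I(7\gamma_k/2)\ .
\end{equation}

\item[(3)] The finite set $G_k=\Theta_k+F_k^--F_k^-$ contains no rational number. Choose $0<\beta_k\le\delta_k$ such that $0\notin G_k+I(5\beta_k)$ and $80\beta_k\,\#G_k\le2^{-k}\delta_k$. Define
\[
A_k=I(2\delta_k)\setminus(G_k+I(5\beta_k))\ .
\]

\item[(4)] Obtain $W^s_k$ from $W^s_{k-1}$ by applying Lemma~\ref{lem:op} three times, each time to the whole family. The first operation uses $(S_k,\gamma_k)$, the sign $+$, and $\eps\le\beta_k$. The second uses $(C_k,\delta_k/4)$ and the sign $+$. The third uses $(C_k,\delta_k/4)$ and the sign $s_k$. By Lemma~\ref{lem:op}(c), we can take the three values of $\eps$ so small that $\Delta^s_k=W^s_k\sd W^s_{k-1}$ satisfies
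\begin{equation}\label{eq:small}
|\Delta_k^s|\le4^{-k}\min\{1,d_1,\ldots,d_{k-1}\}\ .
\end{equation}
Here $d_j$ is the infimum of $|W_j^s\sd(t+W_j^{s'})|$ over all $t\in\RR$ and all $s,s'$ that first differ at position $j$. It is positive by Lemma~\ref{lem:op}(e), as this expression is continuous in $t$ and equals $2$ for large $|t|$.
\end{itemize}

Finally let $W^s=\liminf_k W_k^s$. By \eqref{eq:small} we have $|W^s\sd W^s_k|\le4^{-k}\min\{1,d_k\}$ for $k\ge1$.

\smallskip

We record two consequences of these choices. From $20\gamma_{k+1}\le\beta_k$ and $\beta_j\le\delta_j\le\gamma_j$ we get
\begin{equation}\label{eq:sum}
11\sum_{j>k}\gamma_j\le12\gamma_{k+1}\le\beta_k\ .
\end{equation}
The three translations that occur at stage $j$ add up to an element of $A_{j-1}+I(7\gamma_j)$. Since $A_j\subseteq I(2\gamma_j)$, the translations at stages $k+1,\ldots,n$ add up to an element of
\begin{equation}\label{eq:reach}
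A_k+I(\beta_k)\subseteq I(3\delta_k)\ .
\end{equation}
In particular, all sets lie in $[-3,4]$. Next define $J^s_k=\partial W^s_{k-1}+I(10\gamma_k)$. We claim that
\begin{align}
\Delta^s_k&\subseteq J^s_k\cup\bigl(F_k^{s_k}+I(\beta_k)\bigr)\ ,\label{eq:now}\\
W^s_n\sd W^s_{k-1}&\subseteq J^s_k\cup\bigl(F_k^{s_k}+A_k+I(2\beta_k)\bigr)\qquad(n\ge k\ge1)\ .\label{eq:later}
\end{align}
Indeed, let $W'$ be the result of the first operation at stage $k$. By Lemma~\ref{lem:op}(c), for every $x$ we have $1_{W^s_n}(x)=1_{W'}(x-z-z')$ with $z'\in C_k+s_kC_k$ and $z\in A_k+I(\beta_k)$, where $z=0$ if $n=k$. Unless $x-z-z'\in P_k+I(\beta_k)$, this value equals $1_{W^s_{k-1}}(x-z-z')$. As $|z+z'|\le10\gamma_k$, the latter equals $1_{W^s_{k-1}}(x)$ unless $x\in J_k^s$. This proves both inclusions.

\begin{proof}[Proof of Proposition~\ref{prop:line}]
``(a)'' For fixed $k$, the sets $W_k^s$ have measure one and a common covariogram. Both properties pass to the limit. If $s$ and $s'$ first differ at position $k$, then $|W^s\sd(t+W^{s'})|\ge d_k-2\cdot4^{-k}d_k>0$ for all $t$.

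\smallskip

\noindent ``(b)'' Assume $s_k=+$. The closed set $J_k^s\cup(F_k^++I(4\delta_k))$ contains $\partial W^s_{k-1}$, and it contains $W^s\sd W^s_{k-1}$ by \eqref{eq:later}. Hence it contains $\partial W^s$. By (1) and (2), its measure is at most $2^{1-k}$.

\smallskip

For the rest of the proof we fix $s=(-,-,\ldots)$, write $X_k=W_k^s$, and drop the index $s$.

\smallskip

\noindent ``(c)'' Let $X'$ be the result of the first operation at stage $k$. Using \eqref{eq:sumdiff} and Lemma~\ref{lem:op}(d) for all three operations, we obtain
\[
X_{k-1}+A_{k-1}\subseteq X'+I(2\gamma_k)\subseteq X'+C_k-C_k+I(\delta_k/2)\subseteq X_k+I(\delta_k)\ .
\]
Let $M$ be a maximal $\delta_k$-separated subset of $X_k$. Then $\#M\le8/\delta_k$ and
\[
X_k+I(\delta_k)\subseteq M+I(2\delta_k)\subseteq(X_k+A_k)\cup(M+G_k+I(5\beta_k))\ .
\]
By (3), the last set has measure at most $2^{-k}$. As $|X_0+A_0|=5$, we get $|X_k+A_k|\ge4$ for all $k$.

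Let $K$ be the support of Lebesgue measure restricted to $X$. For $x\in X_k$ and $n\ge k$, Lemma~\ref{lem:op}(b) and \eqref{eq:reach} give $|X_n\cap(x+I(4\delta_k))|\ge|X_k\cap(x+I(\delta_k))|>0$. Letting $n\to\infty$, we infer $X_k\subseteq K+I(4\delta_k)$. Hence $|K+I(6\delta_k)|\ge4$ for all $k$, and compactness of $K$ yields $|K|\ge4$. Each point of $K\setminus\ess X$ has a neighbourhood that lies in $X$ up to a null set. Thus $|K\setminus\ess X|\le|X|=1$, and (c) follows.

\smallskip

\noindent ``(d)'' Define $U_n=\bigcup_{j>n}\Delta_j$ and $N_n=\partial X_n+I(12\gamma_{n+1})$. Then $X\sd X_n\subseteq U_n$ and $|N_n|\le2^{-n}$. It suffices to show that
\begin{equation}\label{eq:nodiff}
\text{no two points of $U_n\setminus N_n$ differ by an element of $\Theta_n$}\ .
\end{equation}
For $j>n$ let $E_j=\Delta_j\setminus(J_{n+1}\cup\dots\cup J_j)$. Consider $x\in\Delta_j\setminus E_j$. Then $x\in J_k$ for some $n<k\le j$. As $\partial X_{k-1}\subseteq\partial X_n\cup\bigcup_{n<i<k}\overline{\Delta_i}$, within distance $11\gamma_k$ of $x$ there is a point of $\partial X_n$ or a point of some $\Delta_i$ with $n<i<k$. We repeat this step until we arrive in $\partial X_n$ or in some $E_i$. The indices $k$ used on the way are strictly decreasing, and they exceed $n$ in the first case and $i$ in the second. So \eqref{eq:sum} gives
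\[
U_n\setminus N_n\subseteq\bigcup_{i>n}\bigl(E_i+I(\beta_i)\bigr)\ .
\]
Now let $n<k\le j$. Both $E_k$ and $E_j$ miss $J_k$. Thus $E_k\subseteq F_k^-+I(\beta_k)$ by \eqref{eq:now}. Since $\Delta_j$ lies in the union of $X_j\sd X_{k-1}$ and $X_{j-1}\sd X_{k-1}$, we also have $E_j\subseteq F_k^-+A_k+I(2\beta_k)$ by \eqref{eq:later}. Therefore
\[
\bigl(E_j+I(\beta_j)\bigr)-\bigl(E_k+I(\beta_k)\bigr)\subseteq F_k^--F_k^-+A_k+I(5\beta_k)\ .
\]
By definition of $A_k$, the right hand side misses the symmetric set $\Theta_k\supseteq\Theta_n$. This proves \eqref{eq:nodiff}.

\smallskip

\noindent ``(e)'' Assume that $\partial X$ contains an open interval $O\neq\varnothing$. As $(\tau_i)$ is bounded, we find $n$ and $\tau\in\Theta_n$ such that $|\tau|<|O|/2$ and $|N_n|<|O|/4$. Then the open set $O'=(O\setminus N_n)\cap((O\setminus N_n)-\tau)$ is non-empty. We have $\partial X\subseteq\overline{U_n}\cup\partial X_n$, where $\partial X_n$ is finite and $U_n$ is a union of non-degenerate intervals. Hence $U_n^\circ$ is dense in $O$. So both $U_n^\circ$ and $U_n^\circ-\tau$ are dense in $O'$, and they have a common point there. This contradicts \eqref{eq:nodiff}.
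\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
As $L^\star$ is countable, we can choose linear coordinates on $\RR^e$ such that every nonzero element of $L^\star$ has irrational first coordinate. Take $y_1,y_2,\ldots\in L$ such that the $y_i^\star$ are distinct and bounded, and let $\tau_i$ be the first coordinate of $y_i^\star$. We apply Proposition~\ref{prop:line} to this sequence.

Let $V\subseteq\RR^{e-1}$ be an open box whose boundary misses the projection of $L^\star$. This factor is omitted if $e=1$. Consider any $s$ that has infinitely many plus signs or none. Then $\partial W^s$ is nowhere dense. By Baire's theorem there is $t_s\in\RR$ such that the window $(t_s+W^s)\times V$ is generic. Denote the corresponding point set by $\Lambda^s$.

If $s$ has infinitely many plus signs, then this window is regular. If $s=(-,-,\ldots)$, we claim that it is uniformly approximated by the regular windows $(t_s+X_n)\times V$. Indeed, the two point sets differ only within the union of
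\[
\Lambda_{(t_s+N_n)\times V}\qquad\text{and}\qquad E=\Lambda_{(t_s+((X\sd X_n)\setminus N_n))\times V}\ .
\]
The first set has upper uniform density $O(2^{-n})$ by \eqref{eq:dens}. By Proposition~\ref{prop:line}(d), the sets $E+y_1,\ldots,E+y_n$ are pairwise disjoint, and they lie in a model set that does not depend on $n$. Hence $\overline{\udens}(E)=O(1/n)$ by \eqref{eq:sparse}, which proves the claim.

By Lemma~\ref{lem:freq} and Proposition~\ref{prop:line}(a), all these sets $\Lambda^s$ have uniform frequencies and are $2$-homometric. They have positive density, so their generic windows have interior points. Let $\Lambda=\Lambda^{(+,+,\ldots)}$. Part (a) now follows from Lemma~\ref{lem:conj}, and part (b) follows from Proposition~\ref{prop:line}(c) and Lemma~\ref{lem:irr}.
\end{proof}

\section{Correlations of higher order}\label{sec:higher}

In this section $\Lambda_0=\Lambda_V$ is a generic regular model set in $(\RR^d,H,\cL)$, and $\eps>0$ is fixed. We write $\TT=\RR/\ZZ$, and $m$ denotes the Haar probability measure on any compact group.

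\subsection{Enlarging internal space}

Richard and Strungaru \cite[Sec.~6]{RS} add a finite-dimensional torus in general position to internal space, in order to make the $\star$-map injective. We need the following version of their construction.

\begin{lemma}\label{lem:ext}
Let $\KK$ be isomorphic to $\TT^\NN$. There are homomorphisms $\phi:L\to\TT$ and $\psi:L\to\KK$ such that $\phi$ is injective and such that $x\mapsto(x^\star,\phi(x),\psi(x))$ is the $\star$-map of a cut-and-project scheme with internal space $H\times\TT\times\KK$.
\end{lemma}

\begin{proof}
The annihilator of $\cL$ in $\RR^d\times\widehat H$ is countable, being dual to a compact metrisable group. Let $L^\circ$ be its projection to $\RR^d$. Choose $a_0,a_1,\ldots\in\RR^d$ such that no non-trivial integer combination lies in $L^\circ$, and such that $\langle a_0,x\rangle\notin\ZZ$ for $x\in L\setminus\{0\}$. This can be done successively, as each step excludes a null set. Put $\phi(x)=\langle a_0,x\rangle$ and $\psi(x)=(\langle a_i,x\rangle)_{i\ge1}$ modulo one.

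The graph of the new $\star$-map is a lattice, since the added factor is compact. Suppose that a character, given by $\chi\in\widehat H$ and a finitely supported integer sequence $(n_i)$, is trivial on the range of the new $\star$-map. Then $\sum n_ia_i\in L^\circ$, so all $n_i$ vanish. Hence $\chi$ is trivial on $L^\star$, and thus on $H$. This shows that the range is dense.
\end{proof}

\subsection{Sets that hide a parameter}

We use the familiar fact that a single long relation between characters is invisible to correlations of low order, compare \cite{CW,GM}. Given integers $2\le k_1\le k_2\le\dots$ tending to infinity, define
\[
\KK_j=\Bigl\{\theta_j\in\TT^{k_j}:\sum_{i=1}^{k_j}\theta_{j,i}=0\Bigr\}\ ,\qquad \KK=\prod_{j\ge1}\KK_j\ ,\qquad T_j=\Bigl(-\frac1{4k_j},\frac1{4k_j}\Bigr)\subseteq\TT\ .
\]
Then $\KK\cong\TT^\NN$, and any $k_j-1$ coordinates of $\KK_j$ are independent and uniformly distributed. The number $p_j=m(\KK_j\cap T_j^{k_j})$ is positive and depends on $k_j$ only. We let $k_j$ grow so slowly that $\sum p_j$ diverges both along the odd and along the even indices. Fix $\phi$ and $\psi$ as in Lemma~\ref{lem:ext}.

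For a parameter $c\in\TT^\NN$ and $\theta\in\KK$, let $\theta^c$ arise from $\theta$ by adding $c_j$ to $\theta_{j,1}$ for every $j$. For $n\ge0$ let $D_n=\{1\le j\le n:j\equiv n \bmod 2\}$. A \emph{label of level $n$} is a function $u$ on $D_n$ with $u(j)\in\{1,\ldots,k_j\}$. We define
\[
S_u(c)=\{\theta\in\KK:\theta^c_{j,u(j)}\notin T_j\text{ for all }j\in D_n\}\ .
\]
This set has null boundary and is the closure of its interior. The union over all labels of level $n$ is
\[
R_n(c)=\{\theta\in\KK:\theta^c_j\notin T_j^{k_j}\text{ for all }j\in D_n\}\ .
\]
We have $R_{n+2}(c)\subseteq R_n(c)$, and $m(R_n(c))$ is a product of positive factors indexed by $j\in D_n$. If $c_j=0$, then the factor is $1-p_j$. If $c_j=1/2$, then it is $1$, as $k_j$ elements of $T_j$ cannot add up to $1/2$. Therefore, if $j$ and $n$ run through the integers of one fixed parity,
\begin{equation}\label{eq:R}
\begin{aligned}
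\lim_n m(R_n(c))&=0&&\text{if $c_j=0$ for all large $j$}\ ,\\
\lim_n m(R_n(c))&>0&&\text{if $c_j=1/2$ for all large $j$}\ .
\end{aligned}
\end{equation}
Thus the union $R_n(c)$ is sensitive to $c$, although each $S_u(c)$ involves at most one coordinate of each $\KK_j$. We will place the sets $S_u(c)$ over disjoint arcs of $\TT$, such that their union appears only in the window boundary.

\subsection{Labelled arcs}

Enumerate $\Lambda_0=\{y_1,y_2,\ldots\}$, and now let $\Theta_n=\{\phi(y_i-y_j):i,j\le n,\ i\ne j\}$. Note that $0\notin\Theta_n$, as $\phi$ is injective.

\begin{lemma}\label{lem:arcs}
There are finite unions of open arcs $\varnothing=O_{-1}\subseteq O_0\subseteq O_1\subseteq\dots\subseteq\TT$ with $m(O_n)<1/2$ and, for every $n\ge0$, finitely many disjoint closed non-degenerate \emph{arcs of level $n$} in $O_n\setminus\overline{O_{n-1}}$, each carrying a label of level $n$, such that the following hold. Here $\cJ_n$ denotes the union of the arcs of level $n$.
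\begin{itemize}
\item[(a)] There is exactly one arc of level $0$. No arc has an endpoint in $\phi(L)$, and $\phi(y_n)\in O_n$ for $n\ge1$.
\item[(b)] $\#\{x\in\Lambda_0\cap B_r:\phi(x)\in\cJ_n\}\le2^{-n-1}\eps|B_r|$ for all $r>0$.
\item[(c)] For $n\ge1$ and every label $u$ of level $n$, each point of $\TT\setminus\overline{O_{n-1}}$ is within distance $1/n$ of an arc with label $u$.
\item[(d)] If $n$ is odd, then $\cJ_n+\Theta_n$ misses $\cJ_{n'}$ for all $n'\ge n$.
\item[(e)] If $n\ge2$ is even, there is a set $\Phi_n$, consisting of at least half of the points of $\Lambda_0\cap B_n$, with the following property. Let $\omega$ assign labels of level $n$ to some of the points of $\Phi_n$. Then there is a non-empty open set of $t\in\TT$ such that, for all $x\in\Phi_n$, the point $t+\phi(x)$ lies in an arc with label $\omega(x)$ if $\omega(x)$ is defined, and lies in no arc of any level otherwise.
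\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $O_{n-1}$ is given. We first choose a finite set $M_n\subseteq\TT\setminus(\overline{O_{n-1}}\cup\phi(L))$, each point of which is either labelled or blank. For $n=0$ we take one point, with the empty label.

Let $n\ge2$ be even. By averaging, there is $t_0\in\TT$ such that $t_0+\phi(x)\notin\overline{O_{n-1}}$ for at least half of the points $x\in\Lambda_0\cap B_n$. Let $\Phi_n$ be the set of these points. For each of the finitely many assignments $\omega$, choose $t_\omega$ near $t_0$, such that all points $t_\omega+\phi(x)$ with $x\in\Phi_n$ are distinct and avoid $\overline{O_{n-1}}\cup\phi(L)$. This is possible since $\phi$ is injective and $L$ is countable. Put $t_\omega+\phi(x)$ into $M_n$, with label $\omega(x)$ if this is defined, and as a blank point otherwise.

For every $n\ge1$ and every label $u$ of level $n$, add finitely many new points with label $u$ that are $1/n$-dense in $\TT\setminus\overline{O_{n-1}}$. For odd $n$ these are all points of $M_n$, and we choose them such that no two differ by an element of $\Theta_n$.

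Now take closed arcs of radius $\rho$ about the labelled points. Let $O_n$ be the union of $O_{n-1}$ and the open $2\rho$-neighbourhood of $M_n\cup(M_n+\Theta_n)\cup\{\phi(y_n)\}$, where only $M_0$ is used for $n=0$. For small $\rho$ we have $m(O_n)<1/2$, and the arcs miss each other, the blank points and $\overline{O_{n-1}}$. If $n$ is odd, then $\cJ_n+\Theta_n$ misses $\cJ_n$ for small $\rho$. As all later arcs avoid $O_n$, we obtain (c), (d) and (e), the latter with a neighbourhood of $t_\omega$.

As to (b), apply \eqref{eq:dens} in the enlarged scheme to the window $V\times\cJ_n\times\KK$. For some small $\rho$, this gives the inequality for all $r$ beyond some $r_0$. It persists when $\rho$ is decreased. Since $M_n$ misses $\phi(L)$, the left hand side vanishes for all $r\le r_0$ once $\rho$ is small enough. Finally, (a) excludes only countably many values of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
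Denote the label of an arc $J$ by $u(J)$. For $c\in\TT^\NN$ define
\[
\Omega_c=\bigcup_J J\times S_{u(J)}(c)\ ,\qquad W_c=V\times\bigl((\TT\times\KK)\setminus\Omega_c\bigr)\ ,
\]
where $J$ runs through the arcs of all levels. Choose $\vartheta_c\in\KK$ such that $\vartheta_c+\psi(L)$ misses the countably many null sets $\partial S_u(c)$, and put
\[
\Gamma_c=\{x\in\Lambda_0:(\phi(x),\vartheta_c+\psi(x))\notin\Omega_c\}\ .
\]
In the enlarged scheme, this set has the window $W_c-(0,0,\vartheta_c)$. We will prove the theorem with $\Lambda=\Gamma_0$, in several steps. Note that $\overline{\dens}(\Lambda_0\setminus\Gamma_c)\le\eps$ by Lemma~\ref{lem:arcs}(b).

\smallskip

\noindent{\it Step 1: Every $\Gamma_c$ is a generic model set with approximable window.}
If $x\in L\setminus\Lambda_0$, then $x^\star\notin\overline V$. If $x=y_n$, then $x^\star\in V^\circ$, and $\phi(x)$ lies in the open set $O_n$, which meets only finitely many arcs. By Lemma~\ref{lem:arcs}(a) and the choice of $\vartheta_c$, the window is thus generic. Define $W_{c,n}$ and $\Gamma_{c,n}$ as above, using only arcs of level less than $n$. Then $W_{c,n}$ is regular, and it converges to $W_c$ in measure as the arcs are disjoint. Lemma~\ref{lem:arcs}(b) gives $\overline{\dens}(\Gamma_c\sd\Gamma_{c,n})\le2^{-n}\eps$, so the window is approximable. By Lemma~\ref{lem:freq}, the density of $\Gamma_c$ is at least $m_H(V)/2>0$. Hence its generic window has interior points.

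\smallskip

\noindent{\it Step 2: If $c_j=0$ whenever $k_j\le k$, then $\Gamma_c$ is $k$-homometric to $\Lambda$.}
By Lemma~\ref{lem:freq} and inclusion-exclusion, it suffices to show that the measure of an intersection of at most $k$ given translates of $\Omega_c$ is the same as for $\Omega_0$. Consider the fibre of such an intersection over $t\in\TT$. As the arcs are disjoint, it is either empty for all $c$, or it is an intersection of at most $k$ translates of sets $S_u(c)$, with labels and translations that do not depend on $c$. The latter set is a product over $j$ of subsets of $\KK_j$, each defined by conditions on at most $k$ coordinates of $\theta_j^c$. If $k_j>k$, these coordinates are independent and uniformly distributed for every value of $c_j$. If $k_j\le k$, we have $c_j=0$. Thus the fibre has the same measure as for $c=0$, and the claim follows from Fubini's theorem.

\smallskip

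\noindent{\it Step 3: We prove (a).}
Assume that $c$ has finite support. All parts of $\Omega_c$ of level at least $n$ lie in the closed set $\TT\times(R_n(c)\cup R_{n+1}(c))$, whose measure tends to zero by \eqref{eq:R}. The finitely many other parts have null boundary. Hence $W_c$ is regular. In particular, $\Lambda$ is a regular model set.

Suppose that $W_{c'}$ is a translate of $W_c$ up to a null set. Integrating over $H$, we get $\Omega_{c'}=(t,\theta)+\Omega_c$ up to a null set, for some $(t,\theta)\in\TT\times\KK$. For every parameter, the fibres of measure one lie precisely over the arc of level $0$. Hence $t=0$, and $S_u(c')=\theta+S_u(c)$ up to a null set for every label $u$. Comparing the distribution of the coordinate $(j,u(j))$ on both sets, we find $\theta_{j,1}=c_j-c'_j$ and $\theta_{j,i}=0$ for $i\ge2$. As the coordinates of $\theta_j$ add up to zero, this gives $c=c'$.

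Now fix $j$ with $k_j>k$, let $c_j$ run through $\TT$, and let all other entries of $c$ vanish. Then (a) follows from Step~2 and Lemma~\ref{lem:conj}.

\smallskip

For the remaining steps we fix a parity. We put $c_j=1/2$ if $j$ has this parity and $k_j>k$, and $c_j=0$ otherwise. By Step~2, the set $\Gamma_c$ is $k$-homometric to $\Lambda$. Let $R$ be the intersection of the sets $R_n(c)$ over all $n$ of this parity. Then $m(R)>0$ by \eqref{eq:R}.

\smallskip

\noindent{\it Step 4: For either parity, $\Gamma_c$ is essentially irregular.}
The set $C=\TT\setminus\bigcup_n\overline{O_n}$ has measure at least $1/2$. Let $t\in C$ be a Lebesgue density point of $C$, and let $\theta\in R$. As $\Omega_c$ misses $C\times\KK$, every neighbourhood of $(t,\theta)$ meets the complement of $\Omega_c$ in positive measure. On the other hand, for arbitrarily large $n$ there is a label $u$ of level $n$ with $\theta\in S_u(c)$, and by Lemma~\ref{lem:arcs}(c) an arc with this label lies within distance $1/n$ of $t$. As $S_u(c)$ is the closure of its interior, every neighbourhood of $(t,\theta)$ also meets $\Omega_c$ in positive measure. Hence $\ess W_c$ contains almost all of $V^\circ\times C\times R$, and Lemma~\ref{lem:irr} applies.

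\smallskip

\noindent{\it Step 5: For odd parity, $\Gamma_c$ has uniform frequencies.}
Let $n\geq 2$ be even. Then $\Gamma_c\sd\Gamma_{c,n}$ is contained in the union of
\[
\{x\in\Lambda_0:\vartheta_c+\psi(x)\in R_n(c)\}\qquad\text{and}\qquad E=\{x\in\Lambda_0:\phi(x)\in\cJ_j\text{ for some odd }j>n\}\ .
\]
By \eqref{eq:dens}, the first set has upper uniform density $m_H(V)\,m(R_n(c))$. This tends to zero by \eqref{eq:R}, as $c_j=0$ for even $j$. By Lemma~\ref{lem:arcs}(d), the sets $E+y_1,\ldots,E+y_n$ are pairwise disjoint. They lie in the uniformly discrete set $\Lambda_0+\Lambda_0$, so $\overline{\udens}(E)=O(1/n)$ by \eqref{eq:sparse}. Thus the window is uniformly approximable. Together with Lemma~\ref{lem:freq} and Step~4, this proves (b).

\smallskip

\noindent{\it Step 6: For even parity, $\Gamma_c$ has positive entropy.}
Let $n\ge2$ be even, and take $\Phi_n$ from Lemma~\ref{lem:arcs}(e). By averaging over $\KK$, there is $\theta\in\KK$ such that $\theta+\psi(L)$ misses all sets $\partial S_u(c)$ and such that $\Psi=\{x\in\Phi_n:\theta+\psi(x)\in R\}$ satisfies
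\[
\#\Psi\ge m(R)\,\#\Phi_n\ge\tfrac12\,m(R)\,\#(\Lambda_0\cap B_n)\ .
\]
Consider any subset $\Xi\subseteq\Psi$. For $x\in\Xi$ choose a label $\omega(x)$ of level $n$ such that $\theta+\psi(x)$ is an interior point of $S_{\omega(x)}(c)$, and leave $\omega$ undefined elsewhere. By Lemma~\ref{lem:ext} there is $y\in L$ such that $\phi(y)$ lies in the open set from Lemma~\ref{lem:arcs}(e), while $y^\star$ and $\vartheta_c+\psi(y)$ are as close to $0$ and $\theta$ as we wish. For such $y$, using \eqref{eq:rep}, we have
\[
(\Gamma_c-y)\cap B_n\subseteq\Lambda_0\cap B_n\ ,\qquad(\Gamma_c-y)\cap\Psi=\Psi\setminus\Xi\ .
\]
We thus obtain $2^{\#\Psi}$ different subsets of $\Lambda_0\cap B_n$ of the form $(\Gamma_c-y)\cap B_n$. For large $n$, at most $\#(\Lambda_0\cap B_n)$ of them belong to any one translation class. As $\Lambda_0$ has positive density, $\Gamma_c$ has positive entropy. Together with Step~4, this proves (c).
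\end{proof}

\end{document}
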